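\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\saw}{saw}
\DeclareMathOperator{\WF}{WF}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\bF}{\mathbf F}
\newcommand{\bV}{\mathbf V}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}

\title{Transmission eigenvalues for normally hyperbolic trapping}
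\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the transmission eigenvalues of a semiclassical Schr\"odinger operator in a waveguide whose two ends are separated by a normally hyperbolic trapped set, the transition state of chemistry. Their sum is given by Wigner's classical flux, with a sharp remainder, and we compute the second term of their distribution. When closed orbits have measure zero, the eigenvalues follow a Fermi--Dirac law whose temperature is set by the normal expansion rate. In dimension two we prove quantization of conductance. The trapped set need only be $C^1$, and no integrability, pinching, or $r$-normal hyperbolicity is assumed.
\end{abstract}

\maketitle

\addtocounter{section}{1}
\addcontentsline{toc}{section}{1. Introduction}

We study scattering through a bottleneck at which the classical flow has a \emph{normally hyperbolic trapped set}. In chemistry such a set is called a \emph{transition state}, and the basic question is how much of an incoming wave gets across it. We answer this question in the semiclassical limit, down to the individual eigenvalues of the transmission matrix.

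The mathematical theory of normally hyperbolic trapping has concentrated on resonances. Resonance free strips are due to Wunsch--Zworski~\cite{wu-zw}, Nonnenmacher--Zworski~\cite{no-zw}, and Dyatlov~\cite{gaps}. The last paper, our starting point, also finds deeper strips, modeled on the resonances of the generator of dilations of the line. Resonances were counted by G\'erard--Sj\"ostrand~\cite{ge-sj} for a closed orbit, and by Dyatlov~\cite{nhp} under $r$-normal hyperbolicity and pinching. See also~\cite{fa-ts} for Anosov dynamics and~\cite{tab} for propagation of coherent states. These results do not determine transmission probabilities.

The classical reaction rate is the flux through a dividing surface which no trajectory recrosses (Wigner~\cite{wig}). Finding the quantum counterpart is an old problem; see~\cite[\S1.2]{wsw} for its history and~\cite{kha} for a recent one-dimensional proposal. Formulas expressing the quantum rate as a sum of Fermi functions were derived by Miller~\cite{mil}, Creagh~\cite{cre}, and Waalkens--Schubert--Wiggins~\cite{wsw}, and a periodic orbit expansion appears in~\cite{swgw}. These derivations are formal and are based on normal forms at a saddle point. Rigorous results cover one-dimensional barriers~\cite{cdv-pa,ram}, the top of a potential~\cite{abr}, and the part of the scattering matrix carried by nontrapped trajectories~\cite{ch-ur}. We know of no earlier theorem on transmission eigenvalues for a nonseparable transition state.

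Our first result (Theorem~\ref{t:weyl}) justifies Wigner's formula with a sharp remainder and gives two-term asymptotics, whatever the dynamics inside the trapped set. The second (Theorem~\ref{t:fermi}) finds every transmission eigenvalue, up to $o(1)$, from just two classical quantities.

\smallsection{Motivation}
Let $X\subset\RR^n$, $n\geq2$, be a smooth domain with two cylindrical ends. That is, there is $r\in C^\infty(\overline X)$ such that $\{|r|\leq1\}$ is bounded and $X\cap\{\pm r\geq1\}$ is a half-cylinder with axial coordinate $r$ and bounded cross section $Y_\pm$. The two axes need not be parallel. Consider
$$
P=-h^2\Delta+V
$$
with Dirichlet conditions, where $V\in C^\infty(\RR^n;\RR)$ is bounded with all derivatives and does not depend on $r$ in the regions $\pm r\geq r_0$. The ends represent reactants and products, or the leads of an electronic device.

Let $\epsilon_j^\pm,\upsilon_j^\pm$ be the Dirichlet eigenvalues and normalized eigenfunctions of $-h^2\Delta+V$ on $\{\pm r_0\}\times Y_\pm$. We always take the energy $E$ different from the thresholds $\epsilon_j^\pm$, but our estimates are uniform up to them. With $k_j^\pm=(E-\epsilon_j^\pm)^{1/2}$, a bounded solution to $(P-E)u=0$ is given for $\pm r\geq r_0$ by
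\begin{equation}\label{e:modes}
u=\sum_{\epsilon^\pm_j<E}(2k_j^\pm)^{-1/2}\big(a_j^\pm e^{-ik_j^\pm|r|/h}+b_j^\pm e^{ik_j^\pm|r|/h}\big)\upsilon_j^\pm+\text{decaying modes}.
\end{equation}
The \emph{scattering matrix} is the unitary map $S:a\mapsto b$. If $\mathbf t$ is its block taking $a^-$ to $b^+$, then the \emph{transmission eigenvalues}
$$
1\geq T_1\geq T_2\geq\dots\geq0
$$
are the eigenvalues of $\mathbf t^*\mathbf t$, followed by zeros. The sum $\sum T_j$ is the cumulative reaction probability, or Landauer conductance, and $\sum T_j(1-T_j)$ is the shot noise. For a separable parabolic barrier~\cite{but}, each transversal mode gives one eigenvalue, which is a value of the Fermi function
$$
f(\mu):=(1+e^{-2\pi\mu})^{-1}.
$$
For a general bottleneck the modes are coupled, and the motion along the barrier may be chaotic.

\smallsection{Setup}
Put $p=|\xi|^2+V$ and $\kappa_t=e^{tH_p}$, and let $I$ be a bounded open interval. Define
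$$
\Gamma_\pm:=\{\rho\in p^{-1}(I)\cap T^*X:\ |r(\kappa_{\mp t}\rho)|\leq3\text{ for all }t\geq0\},\qquad K:=\Gamma_+\cap\Gamma_-,
$$
and $K_E:=K\cap\{p=E\}$. We assume the following.
\begin{enumerate}
\item\label{a:wall} $V>\sup I$ outside of $X$.
\item\label{a:ends} $r\partial_rV\leq0$ for $|r|\geq1$, with strict inequality where $1\leq|r|\leq3$ and $V\leq\sup I$.
\item\label{a:K} $K$ is a $C^1$ symplectic submanifold of codimension 2, $H_p\neq0$ on $K$, and $K_E\neq\emptyset$ for $E\in I$.
\item\label{a:hyp} The symplectic complement of $TK$ is spanned by continuous vector fields $e_u,e_s$ whose directions are invariant, and $|d\kappa_{-t}e_u|+|d\kappa_te_s|\leq Ce^{-\nu t}$ for some $\nu>0$ and all $t\geq0$.
\item\label{a:sep} For each $\rho\in K$ and all small $\varepsilon>0$, we have $r(\kappa_t(\rho\pm\varepsilon e_u))\to\pm\infty$ and $r(\kappa_{-t}(\rho\pm\varepsilon e_s))\to\pm\infty$ as $t\to+\infty$.
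\end{enumerate}
By~\eqref{a:wall}, trajectories do not meet the walls. By~\eqref{a:ends}, a trajectory leaving $\{|r|\leq s\}$, $1\leq s\leq3$, goes to infinity monotonically, and $K\subset\{|r|<1\}$. (The width of the collar $1\leq|r|\leq3$ can be changed by rescaling $x$ and $h$.) Assumption~\eqref{a:sep} says that $K$ separates reactants from products.

Let $\cL,\cL_K$ be the Liouville measures on $\{p=E\}$ and $K_E$, so that $d\cL\,dp$ and $d\cL_K\,dp$ are the symplectic volumes. The \emph{flux} $\Phi(E)$ is the symplectic volume, in a Poincar\'e section, of the set of trajectories of energy $E$ running from $r=-\infty$ to $r=+\infty$. The \emph{total normal expansion} is
$$
\Lambda(E):=\int_{K_E}\log\frac{|d\kappa_1e_u|}{|e_u|}\,d\cL_K>0.
$$
Let $\cP\subset K_E$ be the set of periodic points. For $\rho\in\cP$, denote by $\mathsf t(\rho)$ the primitive period and by $e^{\lambda(\rho)}$ the eigenvalue of $d\kappa_{\mathsf t(\rho)}$ on $e_u$. Put
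$$
\gamma(\rho):=\varsigma\Big(\frac1h\oint\xi\,dx+\pi\mathsf m(\rho)\Big),\qquad\varsigma:=\operatorname{sgn}\,(d\xi\wedge dx)(e_u,e_s).
$$
The integral is over the primitive orbit, and $\mathsf m\in\{0,1\}$ is an $h$-independent index of Maslov type, defined almost everywhere on $\cP$ by~\eqref{e:maslov}. Finally, $\saw x=\sum_{m\neq0}e^{imx}/(im)$ is the $2\pi$-periodic function equal to $\pi-x$ on $(0,2\pi)$.

\smallsection{Results}
We begin with a Weyl law which needs nothing beyond \eqref{a:wall}--\eqref{a:sep}.

\begin{theo}\label{t:weyl}
As $h\to0$, locally uniformly in $E\in I$,
\begin{equation}\label{e:weyl}
\sum_jT_j=(2\pi h)^{1-n}\Phi(E)+\cO(h^{2-n}),\qquad\sum_jT_j(1-T_j)=\cO(h^{2-n}).
\end{equation}
Moreover, for fixed $E\in I$ and each polynomial $g$ with $g(0)=0$,
\begin{equation}\label{e:two}
\sum_jg(T_j)=(2\pi h)^{1-n}\int_\RR(g\circ f)'(\mu)\big(\Phi(E)-h\mu\Lambda(E)+h\Omega(\mu)\big)\,d\mu+o(h^{2-n}),
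\end{equation}
where $\Omega(\mu):=\int_{\cP}\mathsf t^{-1}\saw(\gamma-\mu\lambda)\,d\cL_K$.
\end{theo}

In the two main cases this determines all the eigenvalues.

\begin{theo}\label{t:fermi}
Assume that either \textup{(a)} $\cL_K(\cP)=0$, or \textup{(b)} $n=2$ and $K_E$ is a single closed orbit. Then as $h\to0$, uniformly in $j\geq1$,
\begin{equation}\label{e:fermi}
T_j=\bigg(1+\exp\frac{(2\pi h)^{n-1}(j-\frac12)-\Phi(E)}{h\Lambda(E)/2\pi}\bigg)^{-1}+o(1).
\end{equation}
In case \textup{(b)}, both \eqref{e:two} and \eqref{e:fermi} are locally uniform in $E$.
\end{theo}

\noindent\textbf{Remarks}. (i) Formula~\eqref{e:fermi} is the Fermi--Dirac distribution with chemical potential $\Phi$ and temperature $h\Lambda/2\pi$. In case (a), Theorem~\ref{t:weyl} gives
$$
\sum T_j=(2\pi h)^{1-n}\big(\Phi+o(h)\big),\qquad\sum T_j(1-T_j)=(2\pi h)^{1-n}\Big(\frac{h\Lambda}{2\pi}+o(h)\Big).
$$
Thus the shot noise measures the instability of the transition state.

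(ii) In case (b), the conductance as a function of $\Phi(E)/2\pi h$ is asymptotic to a staircase with unit steps, rounded on the scale $\Lambda/4\pi^2$. This is the quantization observed in point contacts~\cite{vw}, here proved with no separability or adiabatic assumption. By (i) and (ii), neither remainder in~\eqref{e:weyl} can be improved in general.

(iii) For examples, take $X=\RR\times Y$ and $V=V_1(r)+V_2(x')$ satisfying~\eqref{a:wall} and~\eqref{a:ends}, where $V_1$ is a single nondegenerate barrier and $I-\max V_1$ consists of regular values taken by $|\xi'|^2+V_2$. If the expansion rate of the barrier exceeds those of the transversal flow, then by~\cite{hps} the assumptions survive all smooth, $C^2$-small perturbations of $V$ supported in $\{|r|<1\}$. The perturbed trapped set is in general neither smooth nor integrable.

(iv) We obtain no rate in the $o(\cdot)$ terms. In particular, \eqref{e:fermi} gives no relative asymptotics for the very small eigenvalues due to deep tunneling.

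\smallsection{Ideas of the proofs}
Let $\theta$ be a function equal to 0 in one end and 1 in the other. The nonzero eigenvalues of $2\pi i\,\delta(P-E)[P,\theta]$ are the nonzero numbers $\pm\sqrt{T_j}$. For the trace of the square, this is the flux correlation formula of Miller--Schwartz--Tromp~\cite{mst}. We may change $\theta$ on a compact subset of phase space, and we choose a dividing function whose flux avoids $\Gamma_\pm$ outside of a $\sqrt h$-neighborhood of $K$ (\S\ref{s:prelim}).

In \S\ref{s:decay} we prove a quantum version of the absence of recrossing. Between two such flux operators, $2\pi h\,\delta(P-E)$ can be replaced by the integral of the propagator over a time interval \emph{independent of $h$}, and the error in trace norm is a small multiple of $h^{2-n}$. We never propagate for logarithmic times, which is why the dynamics on $K$ is unrestricted. Weights of variable order, and comparison with the linearized flow at the scale $\sqrt h$, are borrowed from the study of resonances~\cite{frs,fa-ts,no-zw}.

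In \S\ref{s:trace} we compute the resulting traces. Away from $K$ they give the classical flux. Near $K$ they reduce to traces involving the model operator of~\cite{gaps},
$$
P_0=\tfrac12(yD_y+D_yy)\quad\text{on }L^2(\RR),
$$
which are evaluated in \S\ref{s:model}. The resonances of $P_0$ are the poles of $f$ in the lower half-plane. The sawtooth term is analogous to that in the Weyl law for closed systems~\cite{sa-va}.

\section{Preliminaries}\label{s:prelim}

We use~\cite{e-z} for the Weyl calculus, and \cite[Appendix~E]{res} for wavefront sets, elliptic estimates, and propagation of singularities. Throughout, $h\to0$ along a sequence and $E=E(h)\to E_0\in I$; this accounts for local uniformity in $E$. We put
$$
U(t):=e^{-it(P-E)/h},\qquad G(t):=U(-t)GU(t),
$$
where in $U(t)$ the operator $P$ acts on all of $\RR^n$. Functions on $X_2:=X\cap\{|r|<2\}$ are extended by zero.

\subsection{Wave packets}
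For $\rho\in\RR^{2n}$, let $\cW_\rho$ be the unitary operator (a dilation followed by a phase space translation) such that
$$
\cW_\rho^{-1}a^w(x,hD)\cW_\rho=a(\rho+\sqrt h\,\cdot)^w(x,D).
$$
Put $\phi_\rho=\cW_\rho(\pi^{-n/4}e^{-|x|^2/2})$, and write $\phi^1_z$ for these states when $h=1$. The map $\cT u(\rho)=\langle u,\phi_\rho\rangle$ is an isometry into $L^2(\RR^{2n},(2\pi h)^{-n}d\rho)$.

Put $\langle\rho\rangle_h=1+|\rho|/\sqrt h$. A \emph{weight} is an $h$-dependent function $w>0$ with $w(\rho)\leq C\langle\rho-\rho'\rangle_h^Cw(\rho')$. Let $\Psi(w)$ consist of the operators $a^w$ with $|\partial^\alpha a|\leq C_\alpha h^{-|\alpha|/2}w$. An exponent $-\infty$ means that every negative exponent is allowed.

After conjugation by $\cW_0$ this is the calculus of \cite[Chapter~4]{e-z} with Planck constant 1. Hence $\Psi(w_1)\Psi(w_2)\subset\Psi(w_1w_2)$, and the remainder after $k$ terms of the product of two symbols is a continuous bilinear function of their derivatives of order $k$. On bounded sets of symbols, the product is continuous for locally uniform convergence. With $[\cdot,\cdot]$ the suitably oriented symplectic product,
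\begin{equation}\label{e:stft}
|\langle b^w(x,D)\phi^1_{z'},\phi^1_z\rangle|=\pi^{-n}\Big|\int b(v)e^{-|v-(z+z')/2|^2+i[z-z',v]}\,dv\Big|.
\end{equation}
Therefore $G\in\Psi(w)$ if and only if
\begin{equation}\label{e:ker}
|\langle G\phi_{\rho'},\phi_\rho\rangle|\leq C_Nw(\rho)\langle\rho-\rho'\rangle_h^{-N}\quad\text{for all }N.
\end{equation}

We need two standard facts on propagation of coherent states for bounded times \cite[Chapter~4]{co-ro}. First,
\begin{equation}\label{e:kerU}
|\langle U(t)\phi_{\rho'},\phi_\rho\rangle|\leq C_N\langle\rho-\kappa_t\rho'\rangle_h^{-N},
\end{equation}
so that $G\in\Psi(w)$ implies $G(t)\in\Psi(w\circ\kappa_t)$. Second, if $\rho_h\to\rho$ and $t_h\to t$, then
\begin{equation}\label{e:meta}
e^{-i\mathcal S_h/h}\,\cW_{\kappa_{t_h}\rho_h}^{-1}U(t_h)\cW_{\rho_h}\to\mathcal M_t(\rho)\quad\text{strongly}.
\end{equation}
Here $\mathcal M_t(\rho)$ is the metaplectic lift of $d\kappa_t(\rho)$ which is continuous in $t$ with $\mathcal M_0=1$. The phase $\mathcal S_h$ is real, and it equals $\oint\xi\,dx$ for a closed orbit of energy $E$.

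If $G_s\in\Psi(w)$ is smooth in $s$ and supported in a compact set $\Sigma\subset\RR$, then for $\rho$ in a compact set
\begin{equation}\label{e:energy}
\Big|\int\langle U(s)G_s\phi_{\rho'},\phi_\rho\rangle\,ds\Big|\leq C_Nw(\rho')\langle p(\rho)-E\rangle_h^{-N}\int_\Sigma\langle\rho-\kappa_s\rho'\rangle_h^{-N}ds.
\end{equation}
To get the middle factor, expand $(p(\rho)-E)^N$ in powers of $P-E$ and $p(\rho)-P$. Each $P-E$ gains $h$ by integration by parts in $s$. Each $p(\rho)-P$, applied to $\phi_\rho$, gains $\sqrt h$ and replaces the Gaussian by another Schwartz function, for which \eqref{e:ker} and \eqref{e:kerU} still hold. Without the middle factor, \eqref{e:energy} is valid for all $\rho$.

\subsection{Dynamical preliminaries}
Shrinking $I$, we may suppose that our assumptions hold on a neighborhood of $\overline I$. Put
$$
\delta:=\dist(\cdot,K),\qquad d:=1+\delta/\sqrt h.
$$
The words `near $K$' mean that $p$ lies in a given compact subset of $I$ and $\delta$ is small enough.

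Divide $e_u$ by $\exp(t_0^{-1}\int_0^{t_0}\log|d\kappa_te_u|\,dt)$ with $t_0$ large, and rescale $e_s$ so that $(d\xi\wedge dx)(e_u,e_s)=\varsigma$. After decreasing $\nu$, we have
$$
d\kappa_te_u=e^{\lambda_t}e_u,\quad d\kappa_te_s=e^{-\lambda_t}e_s,\qquad\lambda_t=\int_0^tc\circ\kappa_s\,ds,
$$
with a continuous $c\geq\nu$. Invariance of $\cL_K$ gives $\Lambda(E)=\int_{K_E}c\,d\cL_K$.

Whitney's extension theorem \cite[Chapter~VI]{stein} provides a compactly supported $C^1$ map $\zeta=(y,\eta):\RR^{2n}\to\RR^2$ which vanishes on $K$, with $(dy,d\eta)$ dual to $(e_u,e_s)$ there. By its construction, $\zeta$ is smooth off $\overline K$ and $|\partial^\alpha\zeta|\leq C_\alpha\delta^{1-|\alpha|}$. Near $K$, the size $|\zeta|:=\max(|y|,|\eta|)$ is comparable to $\delta$, and for bounded $t$
\begin{equation}\label{e:lin}
\zeta\circ\kappa_t=(e^{\lambda_t}y,e^{-\lambda_t}\eta)+o(\delta),
\end{equation}
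where $\lambda_t$ is evaluated at a nearest point of $K$.

Call a nonempty compact set $\cC\subset p^{-1}(I)\cap\{|r|<1\}$ \emph{transversal} if $\cC\cap\Gamma_\pm\subset K$ and $C^{-1}|y|\leq|\eta|\leq C|y|$ on $\cC$ near $K$. Put $d_\cC:=1+\dist(\cdot,\cC)/\sqrt h$. Note that $H_p\neq0$ on $\cC$. Since $y,\eta,p$ are part of a $C^1$ coordinate system near each point of $K$, for large $N$ we have
\begin{equation}\label{e:vol}
\int d_\cC^{-N}d^{-3}\langle p-E\rangle_h^{-2}\,d\rho=\cO(h^{3/2}).
\end{equation}
Outside of a fixed neighborhood of $\cC$, each of $h^{-1}$, $d$, $\langle p-E\rangle_h$ is bounded by a power of $d_\cC$. So in estimates containing a high power of $d_\cC^{-1}$, only points close to $\cC$ need to be considered.

\begin{lemm}\label{l:dyn}
1. Let $0<\varepsilon<1$. Near $K$, points with $\pm y>\varepsilon|\eta|$ escape to $r=\pm\infty$ in the future, and points with $\pm\eta>\varepsilon|y|$ escape to $r=\pm\infty$ in the past. In particular, near $K$ we have $|\eta|\leq\varepsilon|y|$ on $\Gamma_+$ and $|y|\leq\varepsilon|\eta|$ on $\Gamma_-$.

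2. Let $\cC$ be transversal, $\rho_j\in\cC\setminus K$, $t_j\to+\infty$, and $\kappa_{t_j}\rho_j\to\rho\in\{|r|\leq2\}$. Then $\rho\in\Gamma_+$. If $\rho\in K$, then $(\eta/y)(\kappa_{t_j}\rho_j)\to0$.

3. For each transversal $\cC$ there is $t_*$ such that for $|t|\geq t_*$, with $C_t$ locally bounded,
\begin{equation}\label{e:sep}
\kappa_t(\cC)\cap\cC\subset K,\qquad d\leq C_t(d_\cC+d_\cC\circ\kappa_t).
\end{equation}
\end{lemm}

\begin{proof}
Iterating~\eqref{e:lin}, we find for each $\varepsilon$ a $\delta_0>0$ with the following property. While a trajectory starting in $\{|y|>\varepsilon|\eta|\}$ stays in $\{\delta\leq\delta_0\}$, the function $|y|$ grows exponentially along it, and $|\eta|\leq\varepsilon|y|$ after a bounded time.

1. Suppose that points of $\Gamma_-\cap\{|y|>\varepsilon|\eta|\}$ converge to $K$. Their trajectories reach $\{\delta=\delta_0\}$ at times tending to infinity. A limit of the points so reached is trapped in both directions and is not in $K$, which is impossible. Thus near $K$ the cone misses $\Gamma_-$. The end of escape is locally constant off $\Gamma_-$. Close to $\rho\in K$, the half-cone $\{\pm y>\varepsilon|\eta|\}$ is connected and contains $\rho\pm se_u$ for small $s>0$, so assumption~\eqref{a:sep} identifies the end. The past is treated in the same way.

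2. The segments $\kappa_{[0,t_j]}\rho_j$ lie in $\{|r|\leq3\}$. Hence $\rho\in\Gamma_+$, and all limit points of $\rho_j$ are in $\Gamma_-\cap\cC\subset K$. If also $\rho\in K$, then all limit points of the segments are in $K$, and the property above applies for every small $\varepsilon$.

3. By part 1, the set $\{\dist(\cdot,\cC)\leq\varepsilon\delta\}$ is transversal for small $\varepsilon$. By part 2 and its time reversal, it misses $\kappa_t(\cC\setminus K)$ for large $|t|$. This gives~\eqref{e:sep} on $\cC$. The inequality extends to all points by comparison with a nearest point of $\cC$.
\end{proof}

We now construct the dividing function. Fix $\vartheta\in C^\infty(\RR^2;[0,1])$ which, outside of the unit disk, is homogeneous of degree 0, equals 1 near the two positive half-axes, and vanishes near the two negative ones. Put $\vartheta_\lambda(y,\eta)=\vartheta(e^\lambda y,e^{-\lambda}\eta)$. We use symbols satisfying
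\begin{equation}\label{e:class}
|\partial^\alpha a|\leq C_\alpha(\sqrt h\,d)^{-|\alpha|}.
\end{equation}
These bounds are preserved by composition with $\kappa_t$, on compact sets.

\begin{lemm}\label{l:theta}
Let $I'\Subset I$ be an open interval containing $E_0$. There exist a transversal set $\cC\supset K\cap p^{-1}(I')$ and a real $h$-dependent $\theta\in C^\infty(p^{-1}(I'))$ such that:

1. Outside of $\cC\cup\{d\leq C\}$, $\theta$ agrees with an $h$-independent locally constant function $p^{-1}(I')\setminus\cC\to\{0,1\}$, equal to $\one_{r>0}$ for $|r|\geq1$.

2. Both $\theta$ and $H_p\theta$ satisfy~\eqref{e:class}.

3. For some $\psi_0\in C_0^\infty(\RR)$ with integral 1 and all $\rho_h\to\rho$ in $K\cap p^{-1}(I')$, locally uniformly in $z$ and $s$,
\begin{equation}\label{e:fs}
(H_p\theta)\big(\kappa_s(\rho_h+\sqrt hz)\big)\to\mathbf f_s(d\zeta(\rho)z),\qquad\mathbf f_s:=\int\psi_0(t)\,\partial_t\vartheta_{\lambda_{s+t}(\rho)}\,dt.
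\end{equation}
\end{lemm}

\begin{proof}
Label a point of $\Gamma_+\setminus K$ by 1 or 0 according to whether it escapes to $r=+\infty$ or $r=-\infty$ in the future. Label $\Gamma_-\setminus K$ in the same way using the past, and $\{|r|\geq1\}$ by $\one_{r>0}$. The labels are consistent and locally constant. Let $\omega_0$ be a cutoff to a small neighborhood of $K\cap p^{-1}(\overline{I'})$. Take a smooth $\theta_2$ which is equal to the label near each labeled point of $\supp(1-\omega_0)\cap p^{-1}(\overline{I'})$.

Let $\zeta_h$ be the convolution of $\zeta$ with an even mollifier at the scale $\sqrt h$. Then $\zeta_h=\zeta+\cO(\sqrt h)$, $|\partial^\alpha\zeta_h|\leq C_\alpha(\sqrt h\,d)^{1-|\alpha|}$, and $h^{-1/2}\zeta_h(\rho_h+\sqrt hz)\to d\zeta(\rho)z$. The function
$$
\theta_1:=\omega_0\,\vartheta(\zeta_h/\sqrt h)+(1-\omega_0)\theta_2
$$
satisfies~\eqref{e:class}. By part 1 of Lemma~\ref{l:dyn}, where $d\geq C$ it equals the label on a fixed neighborhood of the labeled set, which near $K$ contains cones around the four half-axes. The complement of this neighborhood in $p^{-1}(\overline{I'})$ is transversal, so $\theta_1$ has property 1.

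Now put $\theta=\int\psi_0(t)\,\theta_1\circ\kappa_t\,dt$ with $\psi_0$ supported close to 0. Property 1 persists, since the short time flow-out of a transversal set is transversal. Properties 2 and 3 follow from $H_p\theta=-\int\psi_0'(t)\,\theta_1\circ\kappa_t\,dt$.
\end{proof}

For $\rho\in K$, use a metaplectic operator to identify $L^2(\RR^n)$ with $L^2(\RR^{n-1})\otimes L^2(\RR)$, the factors corresponding to $T_\rho K$ and its symplectic complement. We arrange that the linear forms $dy,d\eta$ are quantized as $y,-\varsigma D_y$ on the second factor, and we quantize all symbols $b(y,\eta)$ accordingly. We say that $G=a^w\in\Psi(1)$ has \emph{normal part} $G^\rho=b^w$ at $\rho$ if $a(\rho_h+\sqrt hz)\to b(d\zeta(\rho)z)$ locally uniformly whenever $\rho_h\to\rho$ in $K$. In that case $\cW_{\rho_h}^{-1}G\cW_{\rho_h}\to1\otimes G^\rho$ strongly. Normal parts multiply, and by~\eqref{e:meta}
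$$
G(t)^\rho=e^{i\lambda_tP_0}G^{\kappa_t\rho}e^{-i\lambda_tP_0}.
$$

\subsection{Basic estimates}
A solution to the Dirichlet problem $(P-E)u=g\in L^2(X_2)$ is \emph{outgoing} if it has the form~\eqref{e:modes} with $a=0$. Denote by $\|u\|_\loc$ its $L^2$ norm on $\{|r|\leq r_0+2\}$.

\begin{lemm}\label{l:out}
Let $u$ be outgoing, and let $Q$ be a standard semiclassical pseudodifferential operator compactly microlocalized in $T^*X_2$.

1. We have $u=\cO(h^\infty)\|u\|_\loc$ microlocally near $\{p=E_0,\ |r|=r_0+1,\ rH_pr<0\}$.

2. If $\WF_h(Q)\cap\Gamma_+\cap\{p=E_0\}=\emptyset$, then $\|Qu\|\leq Ch^{-1}\|g\|+\cO(h^\infty)\|u\|_\loc$.

3. If $Q$ is elliptic on $K_{E_0}$, then $\|u\|_\loc\leq C\|Qu\|+Ch^{-3}\|g\|$.
\end{lemm}

\begin{proof}
For $|r|\geq r_0$, $u$ is an orthogonal sum of modes $e^{ik|r|/h}$ and $e^{-k|r|/h}$ with $k>0$. Part 1 holds for each of them, uniformly in $k$.

A backward trajectory starting in $\{p=E_0,\ |r|\leq3\}$ either tends to $K_{E_0}$ or reaches the set in part 1. So propagation of singularities and the elliptic estimate give part 2. Under the hypothesis of part 3 they give
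\begin{equation}\label{e:inner}
\|u\|_{L^2(|r|\leq3)}\leq C\|Qu\|+Ch^{-1}\|g\|+Ch\|u\|_\loc.
\end{equation}
Near $\partial X$, where $V>E$, we use here the identity
$$
\|h\nabla(\chi u)\|^2+\langle(V-E)\chi u,\chi u\rangle=\operatorname{Re}\langle g,\chi^2u\rangle+h^2\|u\nabla\chi\|^2.
$$

To control the ends we use a monotone energy, as in~\cite{ca-vo,ch-da}. For $r\geq2$ regard $u(r)$ as an element of $L^2(Y_+)$. Then $h^2u''=(P_r-E)u$, with $P_r$ the operator on the cross section. Put
$$
e(r)=\|hu'\|^2-\langle(P_r-E)u,u\rangle,\qquad m(r)=\|u(r)\|^2.
$$
We have $e'=-\langle(\partial_rV)u,u\rangle\geq0$. For $r\geq r_0$ the decaying modes do not contribute to $e$. By Green's formula, it follows that for all $r\geq2$
$$
e(r)\leq C\sum|b_j^+|^2\leq Ch^{-1}|\langle g,u\rangle|.
$$
Next, $h^2m''=4\|hu'\|^2-2e\geq-2e$, and $m'\leq0$ for $r\geq r_0$. Thus $m'\leq Ch^{-3}|\langle g,u\rangle|$ for $r\geq2$. The other end is similar. We obtain $\|u\|_\loc\leq C\|u\|_{L^2(|r|\leq3)}+Ch^{-3}\|g\|$, which together with~\eqref{e:inner} gives part 3.
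\end{proof}

We show in \S\ref{s:decay} that for small $h$ outgoing solutions are unique. By the Fredholm alternative they then exist, and each $a$ in~\eqref{e:modes} comes from exactly one bounded solution. Restricting to $X_2$, we get the operators $R:g\mapsto u$ and $\cE:a\mapsto u$. The rank of $\cE$ is $\cO(h^{1-n})$.

Let $\Pi$ be the projection onto the channels of the positive end, and let $\theta_0(r)$ be smooth, real, and equal to $\one_{r>0}$ for $|r|\geq1$. Green's formula gives the standard identities
\begin{equation}\label{e:green}
\cA:=\cE\cE^*=\frac hi(R-R^*),\qquad A:=S^*\Pi S-\Pi=\cE^*\,\frac ih[P,\theta_0]\,\cE.
\end{equation}
The matrix $A^2$ is block diagonal, with blocks $\mathbf t^*\mathbf t$ and $\mathbf t'^*\mathbf t'$, where $\mathbf t'$ is the other off-diagonal block of $S$. Since $S$ is unitary, $\mathbf t$ and $\mathbf t'$ have the same nonzero singular values. Hence
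\begin{equation}\label{e:moments}
\tr A^{2k}=2\sum_jT_j^k,\qquad k\geq1.
\end{equation}

\section{Absence of recrossing}\label{s:decay}

In this section $\cC$ is any transversal set, $N$ is large, and $B:=d_\cC^{-N}\cT$.

\begin{prop}\label{p:decay}
For small $h$ outgoing solutions are unique, and $\|R\|=\cO(h^{-3})$. Moreover,
\begin{equation}\label{e:decay}
\lim_{L\to\infty}\limsup_{h\to0}\Big\|d^2B\Big(\frac hiR-\int_0^LU(t)\,dt\Big)B^*d^2\Big\|=0.
\end{equation}
\end{prop}

\subsection{A contraction near the trapped set}
In the proof of Proposition~\ref{p:decay} the normalization of $\eta$ is irrelevant. We multiply $\eta$ by a constant so that $|\eta|\geq3|y|$ on $\cC$ near $K$. Define
$$
Z:=\zeta/\sqrt h,\qquad\mathsf s:=\max\big(-1,\min(1,\log|y/\eta|)\big),\qquad W:=\max(1,|Z|)^{-2\mathsf s}.
$$
As a function of $Z$, $W$ satisfies $W^{\pm1}\leq1+|Z|^2$ and $|\nabla\log W|\leq C|Z|^{-1}\log(2+|Z|)$. It follows that $W$ is a weight and $h/C\leq W\leq C/h$. Also, $W(\rho)/W(\rho')\to1$ when $|Z(\rho)|\to\infty$ with $\langle\rho-\rho'\rangle_h$ bounded.

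Fix $t_1=3/\nu$, and use primes for values at $\kappa_{t_1}\rho$. By~\eqref{e:lin}, for $\rho\notin K$ near $K$ there are three cases:
\begin{itemize}
\item if $\mathsf s\geq0$, then $\mathsf s'=1$ and $|\zeta'|\geq4|\zeta|$;
\item if $\mathsf s'\leq0$, then $\mathsf s=-1$ and $|\zeta|\geq4|\zeta'|$;
\item if $\mathsf s<0<\mathsf s'$, then $\mathsf s=-1$ or $\mathsf s'=1$.
\end{itemize}
In each case
\begin{equation}\label{e:Wdec}
W'\leq W/16\quad\text{provided that }|Z|,|Z'|\geq4.
\end{equation}

Let $I_1\subset I$ be a compact interval containing $p(\cC)$ and $E_0$ in its interior. For small $\varepsilon>0$ take $\omega\in C_0^\infty(\RR^{2n};[0,1])$, supported near $K$ in $\{|\zeta|\leq2\varepsilon\}$, and equal to 1 on a neighborhood of the part of $\{|\zeta|\leq\varepsilon\}\cap p^{-1}(I_1)$ near $K$. By Lemma~\ref{l:dyn} and the first case above, the compact set
\begin{equation}\label{e:J}
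\mathcal J:=\supp(1-\omega)\cap p^{-1}(I_1)\cap\big(\kappa_{-t_1}(\supp\omega)\cup\cC\big)\quad\text{is disjoint from }\Gamma_+.
\end{equation}
Put $\bV:=\omega\cT U(t_1)\cT^*$ and $\|G\|_W:=\|WGW^{-1}\|$. By~\eqref{e:kerU} and Schur's test, $\|\bV\|_W=\cO(1)$.

\begin{lemm}\label{l:contr}
There exists $k$ such that $\|\bV^k\|_W\leq1/2$ for small $h$.
\end{lemm}

\begin{proof}
Let $\one_M$ be the indicator function of $\{|Z|\leq M\}\cap\supp\omega$, and put $\mathbf N=(1-\one_M)\bV$. In the kernel of $W\mathbf NW^{-1}$, write
$$
\frac{W(\rho)}{W(\rho')}=\frac{W(\rho)}{W(\kappa_{-t_1}\rho)}\cdot\frac{W(\kappa_{-t_1}\rho)}{W(\rho')}.
$$
If the last factor is replaced by 1, the norm is at most $1/16$ by~\eqref{e:Wdec}. By Schur's test, the error of this replacement tends to 0 as $M\to\infty$, uniformly in $h$. Fix $M$ such that $\|\mathbf N\|_W\leq1/2$.

We next claim that
\begin{equation}\label{e:disp}
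\limsup_{h\to0}\|\one_M\cT U(t)\cT^*\one_M\|\leq Ce^{-\nu t/2},\qquad t\geq0,
\end{equation}
with $C$ independent of $t$. Majorize $\one_M$ by $\omega'\chi(Z)$, where $\chi\in C_0^\infty(\RR^2)$ and $\omega'$ are nonnegative cutoffs and $\omega'=1$ near $\supp\omega$. The square of the norm in~\eqref{e:disp} is at most $\|\one_M\cT G(t)\cT^*\one_M\|$, where $G=\cT^*\omega'\chi(Z)\cT\in\Psi(1)$. The symbol of $G$ is a Gaussian convolution of $\omega'\chi(Z)$. So at $\rho\in K\cap\supp\omega$, the operator $G(t)$ has a normal part whose symbol satisfies $|b(y,\eta)|\leq C(1+e^{\lambda_t}|y|)^{-2}$.

Insert $b\circ d\zeta$ into~\eqref{e:stft}, with $|d\zeta\,z|,|d\zeta\,z'|\leq M$, and integrate first along $T_\rho K$. As $T_\rho K$ is symplectic and $z-z'$ is at bounded distance from it, this produces a factor $Ce^{-|z-z'|^2/C}$. The remaining two-dimensional integral is $\cO(e^{-\lambda_t})$. Now~\eqref{e:disp} follows from Schur's test. Indeed, along any sequence of points in $\supp\one_M$ we may pass to a subsequence and take the limit in the Schur integral, with domination supplied by~\eqref{e:ker}.

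By~\eqref{e:kerU}, for fixed $l\geq1$ we have $\bV^l=\omega_l\cT U(lt_1)\cT^*+\cO(\sqrt h)$ with $0\leq\omega_l\leq1$. Since $W^{\pm1}$ is bounded on $\supp\one_M$, this gives $\|\one_M\bV^l\one_M\|_W\leq Ce^{-3l/2}+o(1)$. Expand $\bV^k=(\mathbf N+\one_M\bV)^k$ according to the first and the last occurrence of $\one_M\bV$:
$$
\bV^k=\mathbf N^k+\sum_{i+l+j=k-1}\mathbf N^i(\one_M\bV^l\one_M)\bV\mathbf N^j.
$$
Thus $\limsup_{h\to0}\|\bV^k\|_W\leq Ck^22^{-k}$, and we take $k$ large.
\end{proof}

\subsection{Proof of Proposition~\ref{p:decay}}
If $\frac ih(P-E)v=v'$ in $X_2$, then Duhamel's formula gives, modulo $\cO(h^\infty)(\|v\|+\|v'\|)$,
\begin{equation}\label{e:duh}
(1-\bV)\omega\cT v=\bV(1-\omega)\cT v+\int_0^{t_1}\omega\cT U(t)v'\,dt.
\end{equation}
By Lemma~\ref{l:contr}, $\|(1-\bV)^{-1}\|_W=\cO(1)$, so $\|(1-\bV)^{-1}\|=\cO(h^{-2})$. Apply~\eqref{e:duh} to an outgoing solution $u$. The first term on the right is estimated by~\eqref{e:J} and part 2 of Lemma~\ref{l:out}. We get $\|\omega\cT u\|\leq Ch^{-3}\|g\|+\cO(h^\infty)\|u\|_\loc$. Part 3 of that lemma then gives $\|u\|_\loc\leq Ch^{-3}\|g\|$, which proves uniqueness and the bound on $R$.

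Since $d\leq Ch^{-1/2}d_\cC$ and $N$ is large, in~\eqref{e:decay} we may now replace $d^2d_\cC^{-N}$ by
$$
b:=d^2d_\cC^{-N}\one_{d_\cC\leq h^{-1/4}}.
$$
Let $g=\cT^*bg_0$, where $g_0$ is any family with $\|g_0\|\leq1$. Then $\WF_h(g)\subset\cC$. We need to bound $b\cT v$, where
$$
v:=\frac hiRg-\int_0^LU(t)g\,dt,\qquad\frac ih(P-E)v=U(L)g\quad\text{in }X_2.
$$

By~\eqref{e:J} there is $t_2$ such that $\kappa_{-t}(\mathcal J)\subset\{|r|>1\}$ for $t\geq t_2$. Hence for $t\geq t_2$ the backward trajectories from $\mathcal J$ miss $\WF_h(U(t)g)$. Those of energy $E_0$ pass through $\{|r|=3/2,\ rH_pr<0\}$. There $Rg$ is negligible by part 1 of Lemma~\ref{l:out} and propagation of singularities, and $U(t)g$, $t\geq0$, is negligible since trajectories do not return. Let $L\geq t_2$. By propagation and ellipticity, $\WF_h(v)$ misses $\mathcal J$, and over $X_2$ it lies in $p^{-1}(I_1)$. So, modulo $\cO(h^\infty)$,
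\begin{equation}\label{e:chain}
\begin{gathered}
b\cT v=b\omega\cT v,\qquad(1-\bV)\omega\cT v=\int_L^{L+t_1}\omega\cT U(t)g\,dt,\\
\omega\cT U(t+t_1)g=\bV\omega\cT U(t)g,\qquad t\geq t_2.
\end{gathered}
\end{equation}

In a neighborhood of $\supp\omega$ we have $\mathsf s=-1$ on $\cC\setminus K$. By parts 1 and 2 of Lemma~\ref{l:dyn}, after increasing $t_2$ we also have $\mathsf s=1$ there on $\kappa_t(\cC\setminus K)$, $t\geq t_2$. Since $W$ and $d$ are weights, it follows that
$$
b\omega\leq CW\omega,\qquad W\omega\leq Cd^{-2}(d_\cC\circ\kappa_{-t})^{N}\quad\text{for }t_2\leq t\leq t_2+t_1.
$$
The second inequality and~\eqref{e:kerU} give $\|W\omega\cT U(t)g\|\leq C$ for these $t$. By~\eqref{e:chain} and Lemma~\ref{l:contr}, $\|b\cT v\|\leq Ce^{-L/C}+\cO(h^\infty)$, with $C$ independent of $L$. This proves~\eqref{e:decay}.\qed

\subsection{A trace norm estimate}
Take an even $\psi\in C_0^\infty(\RR)$, $\psi\geq0$, with integral 1 and small support. Put
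$$
\chi_L:=\psi*\psi*\one_{[-L,L]},\qquad\cA_L:=\int\chi_L(t)U(t)\,dt.
$$

\begin{lemm}\label{l:trace-norm}
We have $\|B\cA B^*\|=\cO(1)$ and
$$
\lim_{L\to\infty}\limsup_{h\to0}\big(\|B(\cA-\cA_L)B^*\|+h^{n-2}\|B(\cA-\cA_L)B^*\|_{\tr}\big)=0.
$$
\end{lemm}

\begin{proof}
The first claim follows from~\eqref{e:green} and~\eqref{e:decay}. For the second, let $Q=\int\psi(t)U(t)\,dt$. We have $(P-E)\cE=0$ in $X_2$ and $\|\cE\|=\cO(h^{-1})$. Therefore $B\cE-BQ\cE$ is bounded by a high power of $h$ when $N$ is large. This also holds in trace norm, by the bound on the rank.

Let $\cC'=\bigcup_{t\in\supp\psi}\kappa_t(\cC)$, which is transversal, and put $B'=d_{\cC'}^{-N/2}\cT$. Then $BQ=Yd^2B'$ with $Y=BQ\cT^*d_{\cC'}^{N/2}d^{-2}$. Up to a negligible error,
$$
B(\cA-\cA_L)B^*=Y\,\Big[d^2B'\Big(\cA-\int_{-L}^LU(t)\,dt\Big)B'^*d^2\Big]\,Y^*.
$$
The bracket is small by~\eqref{e:decay} and its adjoint. By~\eqref{e:energy}, the kernel of $Y$ is bounded by
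$$
C\big(d_\cC^{-N/4}d^{-2}\langle p-E\rangle_h^{-1}\big)(\rho)\int_{\supp\psi}\langle\rho-\kappa_t\rho'\rangle_h^{-2n-1}dt.
$$
So $\|Y\|=\cO(1)$. The last integral has bounded $L^1$ norm in $\rho'$, and it is $\cO(\sqrt h)$ for $\rho$ near $\cC$ because $H_p\neq0$. By~\eqref{e:vol}, the square of the Hilbert--Schmidt norm of $Y$ is $\cO(h^{-n}h^{1/2}h^{3/2})=\cO(h^{2-n})$. This finishes the proof.
\end{proof}

\section{Trace asymptotics}\label{s:trace}

In this section we prove both theorems, using one computation from \S\ref{s:model}. From now on $\cC$ and $\theta$ are those of Lemma~\ref{l:theta}.

\subsection{Reduction to bounded times}
For symbols $a$ satisfying~\eqref{e:class} and supported in a fixed compact set, the Weyl calculus and Duhamel's formula give
\begin{equation}\label{e:egorov}
\tfrac ih[P,a^w]-(H_pa)^w\in\Psi(\sqrt h\,d^{-3}),\qquad a^w(t)-(a\circ\kappa_t)^w\in\Psi(\sqrt h\,d^{-3}).
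\end{equation}
Indeed, the first remainder is $h^2$ times a bilinear expression in $\partial_x^3V$ and $\partial_\xi^3a$.

Take $\chi^0,\chi^1,\chi^2\in C_0^\infty(I')$ equal to 1 near $E_0$, with $\chi^{i+1}=1$ near $\supp\chi^i$. Put $\beta=\chi^2(p)(\theta-\theta_0)$, which is compactly supported in $T^*X_2$. Then $\cE^*[P,\beta^w]\cE=\cO(h^\infty)$, so we may replace $\theta_0$ by $\theta_0+\beta^w$ in~\eqref{e:green}. By ellipticity, we may also multiply the Weyl symbol of $\frac ih[P,\theta_0+\beta^w]$ by $\chi^i(p)$, $i=0,1$. Call the resulting operators $\widehat F_i$, and put $F_i=\chi^i(p)H_p\theta$. Derivatives of $\theta$ near $\supp\chi^i(p)$ are supported in $\{d_\cC\leq C\}$, so
\begin{equation}\label{e:F}
A=\cE^*\widehat F_i\cE+\cO(h^\infty),\qquad\widehat F_i\in\Psi(d_\cC^{-\infty}),\qquad\widehat F_i-F_i^w\in\Psi(\sqrt h\,d^{-3}d_\cC^{-\infty}).
\end{equation}

Fix $l=2k\geq2$. Then $\tr A^l=\tr\big((\cA\widehat F_1)^{l-1}\cA\widehat F_0\big)+\cO(h^\infty)$. By~\eqref{e:ker}, $\widehat F_i=B^*\widetilde F_iB$ with $\widetilde F_i$ uniformly bounded. Using Lemma~\ref{l:trace-norm} to replace the factors $\cA$ by $\cA_L$ one at a time, we obtain
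\begin{equation}\label{e:reduce}
\lim_{L\to\infty}\limsup_{h\to0}h^{n-2}\Big|\tr A^l-\int\tr\big(U(s)G_s\big)\,ds\Big|=0,
\end{equation}
where, with $s_0=0$ and $s_l=s$,
\begin{equation}\label{e:G}
G_s:=\int\prod_{i=1}^l\chi_L(s_i-s_{i-1})\ \widehat F_1(s_{l-1})\cdots\widehat F_1(s_1)\widehat F_0\,ds_1\dots ds_{l-1}.
\end{equation}

Fix a large $t_*$ as in~\eqref{e:sep} and put
$$
q:=\int_{-t_*}^{t_*}F_1\circ\kappa_t\,dt=\chi^1(p)(\theta\circ\kappa_{t_*}-\theta\circ\kappa_{-t_*}),\qquad a:=qF_0.
$$
Off $\Gamma_+\cup\Gamma_-$, let $\sigma=\int_\RR(H_p\theta)\circ\kappa_t\,dt$. It equals $\pm1$ on trajectories running from $r=\mp\infty$ to $r=\pm\infty$, and 0 on the others. A trajectory through $\cC\setminus K$ does not meet $\cC$ at times $|t|\geq t_*$. So by part 1 of Lemma~\ref{l:theta},
\begin{equation}\label{e:qsigma}
q=\sigma\quad\text{on }\supp F_0\cap\{d\geq C\}.
\end{equation}

\begin{lemm}\label{l:G}
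For large $L$ and $|s|\leq1$, the operator $G_s-a^w$ and its $s$-derivatives lie in $\Psi(d^{-3}d_\cC^{-\infty})$.
\end{lemm}

\begin{proof}
If $|s_i|\geq t_*$ for some $i\leq l-1$, then the operator in the integrand of~\eqref{e:G} is in $\Psi(d^{-\infty}d_\cC^{-\infty})$ by~\eqref{e:sep}. On the remaining cube the cutoffs are equal to 1. By~\eqref{e:egorov} and~\eqref{e:F}, the integral over this cube is $(q^w)^{l-1}F_0^w$ modulo $\Psi(\sqrt h\,d^{-3}d_\cC^{-\infty})$.

Near $\supp\chi^0(p)$, derivatives of $q$ are supported where $d_\cC\circ\kappa_{t_*}$ or $d_\cC\circ\kappa_{-t_*}$ is bounded. Using~\eqref{e:sep} and the first order remainder in the product formula, we get $(q^w)^{l-1}F_0^w-(q^{l-1}F_0)^w\in\Psi(d^{-\infty}d_\cC^{-\infty})$. Finally, $l-1$ is odd, so $\sigma^{l-1}=\sigma$. By~\eqref{e:qsigma}, $(q^{l-1}-q)F_0$ is supported in $\{d\leq C\}$.
\end{proof}

\subsection{Two trace formulas}
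The first formula handles $a^w$.

\begin{lemm}\label{l:weyl}
If $\chi\in C_0^\infty(\RR)$ has small support and equals 1 near 0, then
$$
\int\chi(t)\tr\big(U(t)a^w\big)\,dt=(2\pi h)^{1-n}\Big(\int_{p=E}a\,d\cL+o(h)\Big).
$$
\end{lemm}

\begin{proof}
By~\eqref{e:energy} we may cut $a$ off smoothly to $|p-E|\leq h^{1/8}$. Since $a$ satisfies~\eqref{e:class} and $K$ has codimension 2, the new symbol obeys
\begin{equation}\label{e:L1}
\sum_{|\alpha|\leq N}\|\partial^\alpha a\|_{L^1}\leq C_Nh^{9/8-N/2},\qquad N\geq3.
\end{equation}
Take the short time parametrix for $e^{-itP/h}$ \cite[\S10.2]{e-z} and compute its Weyl symbol by stationary phase, which is nondegenerate at $t=0$. Near $\supp a$ the result is $e^{i\varphi/h}b+\cO(h^\infty)$, with a smooth real $\varphi(t,\rho)$ and a classical symbol $b$. At $t=0$ it equals 1 and has derivative $-ip/h$. Taking adjoints shows that $\varphi$ is odd in $t$. So $\varphi=-tp+t^3\varphi_1$ and $b=1+t^2b_1$. Up to $\cO(h^\infty)$, the integral in the lemma is $(2\pi h)^{-n}\int\chi(t)\mathcal I(t,1)\,dt$, where
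$$
\mathcal I(t,\tau):=\int e^{i(t(E-p)+\tau t^3\varphi_1)/h}(1+\tau t^2b_1)\,a\,d\rho,\qquad0\leq\tau\leq1.
$$
Since $dp\neq0$ on $\supp a$, integration by parts and~\eqref{e:L1} give
$$
|\partial_\tau\mathcal I|\leq C\big(|t|^3/h+t^2\big)\min\big(1,\ (h/|t|)^Nh^{9/8-N/2}\big).
$$
Use the first bound for $|t|\leq h$, then $N=3$ for $h\leq|t|\leq\sqrt h$, and $N=5$ for $|t|\geq\sqrt h$. This gives $\int|\chi\,\partial_\tau\mathcal I|\,dt=\cO(h^{17/8})$.

Finally, put $\alpha(E')=\int_{p=E'}a\,d\cL$. Then
$$
\int\chi(t)\mathcal I(t,0)\,dt=\int\widehat\chi\Big(\frac{E'-E}h\Big)\alpha(E')\,dE'=2\pi h\,\alpha(E)+\cO(h^\infty),
$$
because $\alpha^{(m)}=\cO(h^{-m/2})$ and the moments of $\widehat\chi$ of positive order vanish.
\end{proof}

The second formula involves closed orbits. The differential of a $C^1$ map is the identity at every density point of its fixed point set. Applying this to countably many local return maps of $K_{E_0}$, we see that for almost every $\rho\in\cP$ the map $d\kappa_{\mathsf t}$ is the identity on $T_\rho K_{E_0}/\RR H_p$. (For $n=2$ this space is trivial.) A symplectic map of $T_\rho K$ which fixes $H_p$ and has this property is the time 1 flow of a quadratic form $dp\cdot\ell$, with $\ell$ linear and $\ell(H_p)=0$. A symplectic map has two metaplectic lifts, so
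\begin{equation}\label{e:maslov}
\mathcal M_{\mathsf t(\rho)}(\rho)=(-1)^{\mathsf m(\rho)}\,e^{-i\,dp^w\ell^w}\otimes e^{-i\lambda(\rho)P_0}.
\end{equation}
This defines $\mathsf m$, which is constant along orbits.

For an operator $G$ on $L^2(\RR)$ and $\rho\in K$, put
$$
\tr^\flat G:=\frac1{2\pi}\int\langle(1\otimes G)\phi^1_z,\phi_z^1\rangle\,dy\,d\eta,\qquad z=ye_u+\eta e_s.
$$
This equals $\tr G$ if $G$ is of trace class. The integral also converges for $G=e^{-i\lambda P_0}b^w$, locally uniformly in $\lambda\neq0$, if $b$ is bounded with all derivatives. Indeed, the dilation then moves $z$ by a distance comparable to $|z|$.

\begin{lemm}\label{l:local}
Let $H_s\in\Psi(d_\cC^{-\infty})$ be smooth and compactly supported in $s$, with normal parts on $K_{E_0}$. Assume that for small $|s|$ it is a smooth family in $\Psi(d^{-3}d_\cC^{-\infty})$. Then $\int\tr(U(s)H_s)\,ds=\cO(h^{2-n})$. If $E=E_0$ or $n=2$, then
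$$
(2\pi h)^{n-2}\int\tr\big(U(s)H_s\big)\,ds=\int_{K_{E_0}}\mathcal D\,d\cL_K+o(1),
$$
where, with $\gamma$ computed at the energy $E$,
$$
\mathcal D(\rho):=\tr H_0^\rho+\one_\cP(\rho)\sum_{m\neq0}e^{im\varsigma\gamma}\tr^\flat\big(e^{-im\lambda(\rho)P_0}H^\rho_{m\mathsf t(\rho)}\big).
$$
\end{lemm}

\begin{proof}
The integrated trace is $(2\pi h)^{-n}\iint\langle U(s)H_s\phi_{\rho'},\phi_{\rho'}\rangle\,ds\,d\rho'$. For $\rho'$ near $\cC$ and $s$ in a compact subset of $\RR\setminus0$, we have $|\kappa_s\rho'-\rho'|\geq\delta(\rho')/C$. Near $K$ this follows from~\eqref{e:lin}, and away from $K$ from the absence of closed orbits. So by~\eqref{e:energy} the $s$-integral is bounded by
$$
C\sqrt h\,d_\cC^{-N}d^{-3}\langle p-E\rangle_h^{-2},
$$
and~\eqref{e:vol} gives the first claim.

The same bound lets us restrict to $\dist(\rho',K_E)\leq M\sqrt h$, with an error which is a small multiple of $h^{2-n}$ for large $M$. Locally write $\rho'=\rho_h+\sqrt hz$, where $\rho_h\in K_E$ and $z$ lies in a fixed three-dimensional subspace transversal to $K_E$. Lebesgue measure becomes $(1+o(1))h^{3/2}\,d\cL_K\,dz$, with $dz=|dy\wedge d\eta\wedge dp|$. By dominated convergence, it suffices to evaluate $h^{-1/2}$ times the $s$-integral for fixed $z$ and $\rho_h\to\rho\in K_{E_0}$.

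By~\eqref{e:kerU}, only times $s=\sqrt hs'$ contribute if $\rho\notin\cP$, with rapid decay in $s'$. We have $\cW_{\rho_h}^{-1}U(\sqrt hs')\cW_{\rho_h}\to e^{-is'dp^w}$ strongly. Here $dp^w$ acts on the first tensor factor, since $H_p\in T_\rho K$. With $\boldsymbol\delta$ denoting the Dirac function, integration in $s'$ gives
$$
2\pi\big\langle(\boldsymbol\delta(dp^w)\otimes H_0^\rho)\phi_z^1,\phi_z^1\big\rangle.
$$
This depends only on $z$ modulo $T_\rho K_{E_0}$. Integrating over $T_\rho K/T_\rho K_{E_0}$ replaces $\boldsymbol\delta(dp^w)$ by 1. Integrating over the span of $e_u,e_s$ then gives $(2\pi)^2\tr H_0^\rho$. The total prefactor is $(2\pi h)^{-n}h^2(2\pi)^2=(2\pi h)^{2-n}$.

If $\rho\in\cP$, then under either hypothesis $\rho_h$ is periodic and $\mathsf t(\rho_h)\to\mathsf t(\rho)$. The times $s=m\mathsf t(\rho_h)+\sqrt hs'$ now contribute as well. For almost every $\rho$ we treat them in the same way, using the $m$-th power of~\eqref{e:meta} and~\eqref{e:maslov}. The factor $e^{-im\,dp^w\ell^w}$ disappears after multiplication by $\boldsymbol\delta(dp^w)$, because $dp^w$ and $\ell^w$ commute.
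\end{proof}

\subsection{Proof of Theorem~\ref{t:weyl}}
Take $\chi$ as in Lemma~\ref{l:weyl}, vanishing at all nonzero periods. By Lemma~\ref{l:G}, we can apply Lemma~\ref{l:local} to $H_s=G_s-\chi(s)a^w$. Recall $\mathbf f_s$ from~\eqref{e:fs} and put
$$
\begin{gathered}
\bF_s:=\mathbf f_s^w,\qquad\mathbf q:=\int_{-t_*}^{t_*}\mathbf f_s\,ds,\qquad\sigma_0:=\one_{y>0}-\one_{\eta>0},\\
c_0(\rho):=\int\psi_0(t)c(\kappa_t\rho)\,dt,\qquad c_1(\rho):=\int(\sigma_0-\mathbf q)\mathbf f_0\,dy\,d\eta.
\end{gathered}
$$
The last integrand has compact support. The normal part of $a^w$ is $(\mathbf q\mathbf f_0)^w$, and $G_s^\rho$ is given by~\eqref{e:G} with the product $\bF_{s_{l-1}}\cdots\bF_{s_1}\bF_0$. The next lemma is proved in \S\ref{s:model}.

\begin{lemm}\label{l:model}
For this choice of $H_s$, as $L\to\infty$, uniformly in $\rho$ and $\gamma$,
$$
\mathcal D\to\frac{c_1}{2\pi}+\frac{c_0}\pi\int(f^k)'(\mu)\Big(-\mu+\one_\cP\frac{\saw(\gamma-\mu\lambda)}{\lambda}\Big)\,d\mu.
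$$
\end{lemm}

It remains to compute the classical integral in Lemma~\ref{l:weyl}. The sets $\Gamma_\pm$ have $\cL$-measure zero, by Poincar\'e recurrence and since $K$ does. Integrating first along trajectories, we see that $\int\sigma H_p\theta\,d\cL$ is the integral of $\sigma^2$ over the space of trajectories. By time reversal it equals $2\Phi(E)$. By~\eqref{e:qsigma}, $(\sigma-q)H_p\theta$ is supported on $\{p=E\}$ in $\{d\leq C\}$. Moreover, by Lemma~\ref{l:dyn}, $\sigma(\rho_h+\sqrt hz)\to\sigma_0(d\zeta\,z)$ when $d\zeta\,z$ is off the axes. Rescaling $(y,\eta)$ by $\sqrt h$, we get
\begin{equation}\label{e:classical}
\int_{p=E}a\,d\cL=2\Phi(E)-h\int_{K_{E_0}}c_1\,d\cL_K+o(h).
\end{equation}

Combine \eqref{e:moments}, \eqref{e:reduce}, \eqref{e:classical} with Lemmas~\ref{l:weyl} and~\ref{l:local}. For one fixed large $L$ this gives
$$
\sum_jT_j^k=(2\pi h)^{1-n}\Phi(E)+\cO(h^{2-n}),
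$$
and the cases $k=1,2$ are~\eqref{e:weyl}. If $E=E_0$ or $n=2$, we let $L\to\infty$ and use Lemma~\ref{l:model}. The terms with $c_1$ cancel. We have $\int c_0\,d\cL_K=\Lambda(E_0)$, and the average of $c_0$ over a closed orbit is $\lambda/\mathsf t$. This gives~\eqref{e:two} for $g(T)=T^k$, and hence for all $g$. For $n=2$ we have also shown that~\eqref{e:two} is locally uniform in $E$.\qed

\subsection{Proof of Theorem~\ref{t:fermi}}
In case (b) the phase $\gamma$ is constant on $K_E$. Passing to a subsequence, we assume that it converges modulo $2\pi$, and we denote the limit again by $\gamma$. Write $\Lambda=\Lambda(E_0)$ and put
$$
D_h(\tau):=(2\pi h)^{n-2}\#\{j:T_j>\tau\}-\frac{\Phi(E)}{2\pi h},\qquad0<\tau<1.
$$
By~\eqref{e:two}, all moments of $D_h(\tau)\,d\tau$ converge to those of $D(\tau)\,d\tau$, where
$$
D(f(\mu))=-\frac{\mu\Lambda}{2\pi}\quad\text{in case (a)},\qquad D(f(\mu))=\Big\lfloor\frac{\gamma-\mu\Lambda}{2\pi}\Big\rfloor+\frac{\pi-\gamma}{2\pi}\quad\text{in case (b)}.
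$$
The functions $D_h$ and $D$ are nonincreasing and integrable. Integrating by parts, we see that the moments of the positive measures $\mathfrak m_h=-\tau(1-\tau)\,dD_h$ converge. So these measures converge weakly on $[0,1]$ to $\mathfrak m=-\tau(1-\tau)\,dD$. At points of continuity,
$$
D(\tau)=\int_0^1D(T)\,dT+\int\frac{\one_{T>\tau}-T}{T(1-T)}\,d\mathfrak m(T),
$$
and the same identity holds for $D_h,\mathfrak m_h$ at every $\tau$. The last integrand is bounded, and continuous except at $T=\tau$. Hence $D_h(\tau)\to D(\tau)$ wherever $D$ is continuous.

In case (a) this says that for every $\mu$
$$
(2\pi h)^{n-1}\#\{j:T_j>f(\mu)\}=\Phi-h\mu\Lambda+o(h).
$$
In case (b) the counting function is an integer, which forces $\Phi(E)/h+\pi\to\gamma$ modulo $2\pi$. So for each $\mu$ outside of a discrete set and small $h$,
$$
\#\{j:T_j>f(\mu)\}=\#\big\{j\geq1:\ 2\pi h(j-\tfrac12)\leq\Phi(E)-h\mu\Lambda\big\}.
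$$
In both cases, apply this to finitely many $\mu$ for which the values $f(\mu)$ are $\varepsilon$-dense in $[0,1]$. Since $T_j$ is monotone in $j$ and $\varepsilon$ is arbitrary, we obtain~\eqref{e:fermi}.\qed

\section{The one-dimensional model}\label{s:model}

In this section we prove Lemma~\ref{l:model}. Here $h=1$, $z=(y,\eta)$, and $\phi_z$ denotes a coherent state on $\RR$. The symbol $\mathbf f_0$ is of order 0 and is supported in the union of a disk and a cone $\mathcal V=\{C^{-1}|y|\leq|\eta|\leq C|y|\}$, uniformly in $\rho$.

\begin{lemm}\label{l:1d}
Let $b_1,b_2$ be real, bounded with all derivatives, and supported within bounded distance of $\mathcal V$. Then $\alpha(P_0)b_1^w$ is of trace class for each Schwartz function $\alpha$, and
$$
\|b_1^we^{-i\lambda P_0}b_2^w\|_{\tr}\leq Ce^{-|\lambda|/2}\quad\text{for large }|\lambda|.
$$
\end{lemm}

\begin{proof}
We expand into rank one operators using coherent states. We have $\|b_i^w\phi_z\|\leq C_N(1+\dist(z,\mathcal V))^{-N}$. As in the proof of~\eqref{e:energy}, $\|\alpha(P_0)\phi_z\|\leq C_N(1+|y\eta|/(1+|z|))^{-N}$. The product of these two bounds is integrable, which gives the first claim.

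For $\lambda>0$ a Gaussian integral gives
$$
|\langle e^{-i\lambda P_0}\phi_{z'},\phi_z\rangle|\leq2e^{-\lambda/2}\exp\Big(-\tfrac14(y'-e^{-\lambda}y)^2-\tfrac14(\eta-e^{-\lambda}\eta')^2\Big).
$$
When $\lambda$ is large,
$$
|z|+|z'|\leq C\big(\dist(z,\mathcal V)+\dist(z',\mathcal V)+|y'-e^{-\lambda}y|+|\eta-e^{-\lambda}\eta'|\big).
$$
So the integral of $\|b_1^w\phi_z\|\,|\langle e^{-i\lambda P_0}\phi_{z'},\phi_z\rangle|\,\|b_2^w\phi_{z'}\|$ is $\cO(e^{-\lambda/2})$. For $\lambda<0$ take adjoints.
\end{proof}

\smallsection{The limit $L\to\infty$}
The operator $\bF_s$ at $\rho$ is the conjugate by $e^{i\lambda_sP_0}$ of the operator $\bF_0$ at $\kappa_s\rho$. By Lemma~\ref{l:1d},
\begin{equation}\label{e:gap}
\|\bF_{s_{l-1}}\cdots\bF_{s_1}\bF_0\|_{\tr}\leq C\exp\Big(-\frac\nu2\max_{i\leq l-1}|s_i-s_{i-1}|\Big)
\end{equation}
when the maximum is large. As $t\to\infty$, the symbols
$$
\mathbf q_t:=\int_{-t}^t\mathbf f_s\,ds=\int\psi_0(t')(\vartheta_{\lambda_{t'+t}}-\vartheta_{\lambda_{t'-t}})\,dt'
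$$
converge boundedly almost everywhere to $\sigma_0$. Their quantizations are uniformly bounded, so they converge weakly to
$$
J:=\one_{y>0}-\one_{\varsigma D_y<0}.
$$
Consequently the integral of $\bF_{s_{l-1}}\cdots\bF_{s_1}\bF_0$ over $\RR^{l-1}$ is $J^{l-1}\bF_0$, and
\begin{equation}\label{e:lim0}
\|G_0^\rho-J^{l-1}\bF_0\|_{\tr}\to0\quad\text{as }L\to\infty.
\end{equation}

Now let $\rho\in\cP$. For $G=\bF_{s_{l-1}}\cdots\bF_0$ or $G=J^{l-1}\bF_0$, the function $\tr^\flat(e^{-i\lambda'P_0}G)$ is continuous in $\lambda'\neq0$. Integrated against a test function it becomes an ordinary trace, by Lemma~\ref{l:1d} and since $J$ commutes with $P_0$. We may therefore move $\bF_0$ to the front whenever this produces an operator of trace class. Put $s_l=m\mathsf t$, so that $\lambda_{s_l}=m\lambda$. It follows that $|\tr^\flat(e^{-im\lambda P_0}\bF_{s_{l-1}}\cdots\bF_0)|$ obeys the bound~\eqref{e:gap} with the maximum taken over $i\leq l$. The product of cutoffs in~\eqref{e:G} equals 1 unless this maximum is at least $L-1$, and periods are bounded from below. Hence, uniformly in $\rho$,
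\begin{equation}\label{e:lim1}
\sum_{m\neq0}\big|\tr^\flat\big(e^{-im\lambda P_0}(G^\rho_{m\mathsf t}-J^{l-1}\bF_0)\big)\big|\to0\quad\text{as }L\to\infty.
\end{equation}

\smallsection{Evaluation of the traces}
The generalized eigenfunctions $y_\pm^{-1/2+i\mu}$ identify $P_0$ with multiplication by $\mu$ on $L^2(\RR;\mathbb C^2)$. In each fiber, $J$ is the difference of two orthogonal projections of rank one. The Fourier transform of $y_+^{-1/2+i\mu}$ has squared modulus
$$
\frac{\pi e^{\pm\pi\mu}}{|\xi|\cosh\pi\mu}\quad\text{for }\pm\xi>0.
$$
So the trace of the product of the two projections is $f(-\varsigma\mu)$. This is the classical computation for the parabolic barrier, see~\cite{cdv-pa}. It gives
\begin{equation}\label{e:J2}
J^2=f(\varsigma P_0).
\end{equation}

If $G$ is of trace class, then in this representation its kernel has an integrable diagonal $G(\mu,\mu)$, and $\int e^{itP_0}Ge^{-itP_0}dt=2\pi G(\mu,\mu)$ as a form on bounded compactly supported functions. (For rank one this is Plancherel's theorem, and the general case follows by summation.) On the other hand, by~\eqref{e:fs} we have $\int e^{itP_0}\bF_0e^{-itP_0}dt=c_0J$ weakly. Thus, for bounded $\alpha$ such that $\alpha(P_0)J\bF_0$ is of trace class, \eqref{e:J2} gives
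\begin{equation}\label{e:fiber}
\tr\big(\alpha(P_0)J\bF_0\big)=\frac{c_0}\pi\int\alpha(\mu)f(\varsigma\mu)\,d\mu.
\end{equation}

By Lemma~\ref{l:G} and~\eqref{e:lim0}, $J^{2k-1}\bF_0-(\mathbf q\mathbf f_0)^w$ is of trace class for every $k$. So we may take $\alpha(\mu)=f(\varsigma\mu)^{k-1}-1$. Since $\int\mu f'(\mu)\,d\mu=0$, we get
\begin{equation}\label{e:ev1}
\tr\big((J^{2k-1}-J)\bF_0\big)=\frac{c_0}\pi\int(f^k-f)\,d\mu=-\frac{c_0}\pi\int\mu\,(f^k)'(\mu)\,d\mu.
\end{equation}
Next take for $\alpha$ the product of $f(\varsigma\mu)^{k-1}$ with the Fourier transform of a test function on $\RR\setminus0$. This gives
\begin{equation}\label{e:ev2}
\tr^\flat\big(e^{-i\lambda'P_0}J^{2k-1}\bF_0\big)=\frac{c_0}\pi\int(f^k)'(\mu)\,\frac{e^{-i\varsigma\lambda'\mu}}{i\varsigma\lambda'}\,d\mu,\qquad\lambda'\neq0.
\end{equation}

Finally, we claim that
\begin{equation}\label{e:ev3}
\tr\big(J\bF_0-(\mathbf q\mathbf f_0)^w\big)=\frac{c_1}{2\pi}.
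\end{equation}
For $t\geq t_*$, the symbol $\mathbf q_t$ equals the locally constant function $\sigma_0$ on a conic neighborhood of $\mathcal V$, outside of a fixed disk. It follows that $\tr(\mathbf q_t^w\bF_0-(\mathbf q_t\mathbf f_0)^w)=0$. Indeed, this is true with $\mathbf f_0$ cut off to a large disk, and the contribution of the rest of $\mathbf f_0$ has a symbol which tends to 0 in the Schwartz space as the disk grows. Hence
$$
\tr\big(\mathbf q_t^w\bF_0-(\mathbf q\mathbf f_0)^w\big)=\frac1{2\pi}\int(\mathbf q_t-\mathbf q)\mathbf f_0\,dy\,d\eta.
$$
Letting $t\to\infty$, by~\eqref{e:gap} and dominated convergence we get~\eqref{e:ev3}.

By \eqref{e:lim0}, \eqref{e:ev1}, and~\eqref{e:ev3}, the limit of $\tr H_0^\rho$ is the nonperiodic part of the expression in Lemma~\ref{l:model}. By~\eqref{e:lim1} and~\eqref{e:ev2} with $\lambda'=m\lambda$, the sum over $m$ converges to the sawtooth part. This proves Lemma~\ref{l:model}.\qed

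\end{document}
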